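# Worst-Case Secrecy Capacity of MISO Channels under Spherical CSI Uncertainty: A Double-Logarithmic Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust transmit designs for physical-layer secrecy commonly assume that each channel is a fixed but unknown point of a ball. Their secrecy rates saturate as the power $P$ grows, whereas the pairwise upper bound on the secrecy capacity grows like $\log P$. This paper shows that neither describes the capacity when the eavesdroppers have one antenna each. For one such eavesdropper and small error radii $\varepsilon_b,\varepsilon_e$, the capacity of the multi-input single-output (MISO) channel is
$$\min\Big\{\log P,\ \log\frac1{\varepsilon_b^2\varepsilon_e^2}\Big\}+2\log\log\big(e+P\varepsilon_b^2\varepsilon_e^2\big)$$
to within a constant that depends on neither the power nor the radii. The same formula holds at high power for any number of single-antenna eavesdroppers. Its upper bound also holds for multi-antenna eavesdroppers, so the model has zero secure degrees of freedom. The converse rests on an entropy inequality of Kakeya type that is uniform in the block length. The matching design is a superposition code whose beams sweep through the receivers' possible nulls as the power level descends. Its advantage over Gaussian beamforming, with or without artificial noise, is unbounded.

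**Index terms:** Physical-layer secrecy, compound wiretap channel, imperfect CSI, artificial noise, Kakeya inequality.

## I. Introduction

Physical-layer secrecy asks how fast a transmitter can communicate with an intended receiver while eavesdroppers learn nothing about the message [1], [2]. Multiple transmit antennas help greatly. With perfect channel state information (CSI), a beam placed in the eavesdropper's null gives a secrecy rate that grows like $\log P$. For a MISO channel with one eavesdropper, beamforming achieves the capacity [3].

Since CSI is never exact, Li and Ma [4] let each channel be an unknown point of a ball around its estimate. They showed that maximizing the worst-case secrecy rate over Gaussian inputs is a semidefinite program (SDP) with a beamforming solution. They proposed artificial noise (AN) [5] as the next step; see [6]–[8] for that step and for refinements. All these works optimize an achievable rate, and that rate has a ceiling as $P\to\infty$. The underlying question is whether the ceiling belongs to the designs or to the channel.

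To our knowledge, existing theory does not answer this question. The model is a compound wiretap channel [9], for which the usual upper bound is the capacity of the worst pair of channels. That bound is tight for some structured uncertainty sets [10], but for two small balls it grows like $\log P$. For finitely many generic single-antenna states, however many, Khisti [11] retains a fraction $1-1/N_t$ of $\log P$ with $N_t$ transmit antennas. Gou, Jafar and Wang [12] singled out a continuum of states as the main unresolved issue for compound networks. The aligned image sets argument of Davoodi and Jafar [13] handles a continuum, but it needs coefficients that keep varying during the codeword.

This paper answers the question for constant channels. Our first contribution is a converse for all codes and any number of multi-antenna eavesdroppers. It shows that the capacity is at most $2\log\log P+O(1)$, with explicit dependence on the radii.

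The converse is a Kakeya problem. A codeword of length $n$ defines a complex line in $\mathbb C^{n+1}$. The intended receiver sees its direction, and the eavesdropper sees one of its points. We must show that lines with many directions cannot have few points.

The Kakeya conjecture was recently settled in every dimension by OpenAI's proof of local smoothing [14]; see the exposition [15]. The idea of using the determinant equation of the quaternionic Hessian comes from that work, and we claim no priority for this method or for Kakeya estimates as such. A coding converse needs an entropy form for complex lines, with a single logarithm and a loss of $O(1)$ per channel use. We prove this form in full, relying only on an existence theorem of Alesker [16] and standard elliptic theory.

Our second contribution is a design, called *beam sweeping*, that meets the converse to within a constant for single-antenna eavesdroppers. It is a coding analogue of the multiscale constructions of small Kakeya sets [17]. It shows that the ceiling belongs to the designs.

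Section II states the problem. Section III proves the upper bound. Section IV develops beam sweeping and the capacity formula, and Section V concludes.

We use natural logarithms and put $\ell(x)=\log\log(e+x)$, which is concave for $x\ge0$. We write $\lfloor V\rceil$ for coordinatewise rounding of $V\in\mathbb C^n$ to $\mathbb Z[i]^n$, and $\mathsf H(V)=H(\lfloor V\rceil)$. Differential entropy is $\mathsf h(\cdot)$. The letter $c$ denotes a positive constant that may change from line to line. In Section III and Appendix A it is absolute.

## II. Background and Problem Statement

### A. Robust Transmit Designs: A Review

The transmitter, Alice, has $N_t$ antennas. The intended receiver, Bob, has one, and the $k$th of $K$ eavesdroppers (Eves) has $N_{e,k}$. Over $n$ channel uses Alice sends $\mathbf X\in\mathbb C^{N_t\times n}$, and the outputs are
$$Y=\mathbf h^H\mathbf X+N,\qquad \mathbf Z_k=\mathbf G_k^H\mathbf X+\mathbf N_k,$$
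with i.i.d. $\mathcal{CN}(0,1)$ noise. The channels are constant over the block and lie in
$$\mathcal B_b=\{\mathbf h:\|\mathbf h-\bar{\mathbf h}\|\le\varepsilon_b\},\qquad \mathcal B_{e,k}=\{\mathbf G:\|\mathbf G-\bar{\mathbf G}_k\|_F\le\varepsilon_{e,k}\}.$$
All radii are positive. We put
$$\varepsilon_e=\max_k\varepsilon_{e,k},\qquad \Delta=\varepsilon_b^2\varepsilon_e^2 .$$

The designs in [4]–[8] send a Gaussian signal with covariance $\mathbf W$, plus AN with covariance $\boldsymbol\Sigma$. Let $\lambda_W,\lambda_\Sigma$ be their largest eigenvalues, and let the radii be at most one. Some admissible $\mathbf h$ has $\mathbf h^H\boldsymbol\Sigma\mathbf h\ge\varepsilon_b^2\lambda_\Sigma$, and some admissible Eve antenna has $\mathbf g^H\mathbf W\mathbf g\ge\varepsilon_e^2\lambda_W$. The worst-case signal-to-interference-plus-noise ratios therefore satisfy
$$\mathrm{SINR}_b\le\frac{c\lambda_W}{1+\varepsilon_b^2\lambda_\Sigma},\qquad \mathrm{SINR}_e\ge\frac{\varepsilon_e^2\lambda_W}{1+c\lambda_\Sigma},$$
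where $c$ depends on the nominal channels. Hence, at every power, the secrecy rate of these designs is at most
$$\log(1/\varepsilon_e^2)+c\ \text{ without AN},\qquad \log(1/\Delta)+c\ \text{ with AN}.\tag{1}$$

### B. The Capacity Problem

A code maps a uniform message $M$, with at least $e^{nR}$ values, to a random $\mathbf X$ with $\mathrm E\|\mathbf X\|_F^2\le nP$. Its decoder does not know $\mathbf h$. The rate $R$ is achievable if, as $n\to\infty$,
$$\sup_{\mathbf h\in\mathcal B_b}\Pr(\hat M\ne M)\to0,\qquad \max_k\sup_{\mathbf G_k\in\mathcal B_{e,k}}I(M;\mathbf Z_k)\to0.$$
The secrecy capacity $C(P)$ is the supremum of the achievable rates. Our converse remains valid if Bob knows $\mathbf h$ and the leakage is only $o(n)$.

## III. An Upper Bound on the Secrecy Capacity

We first study an auxiliary problem: how much can the entropy of a signal vary with the channel through which it is seen? We then apply the answer twice, once to the whole code and once to the codewords of a single message.

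### A. The Entropy Comparison Problem

**Lemma 1.** Let $V,V'\in\mathbb C^n$ be random vectors with finite second moments.

(a) If $\mathrm E\|V-V'\|^2\le rn$ with $r\ge1$, then $H(\lfloor V\rceil\mid\lfloor V'\rceil)\le n\log r+cn$.

(b) For $\lambda\in\mathbb C$, $\ \mathsf H(\lambda V)\le\mathsf H(V)+n\log\max\{1,|\lambda|^2\}+cn$.

(c) If $N$ is independent standard Gaussian noise, then $|\mathsf h(V+N)-\mathsf H(V)|\le cn$.

*Proof:* By the Gaussian maximum entropy bound, a vector in $\mathbb Z[i]^n$ with second moment at most $rn$, $r\ge1$, has entropy at most $n\log r+cn$. Apply this to $\lfloor V\rceil-\lfloor V'\rceil$ for (a), and to $\lfloor\lambda V\rceil-\lfloor\lambda\lfloor V\rceil\rceil$ for (b). For (c), use (a) and
$$\mathsf H(V)-H(\lfloor V\rceil\mid V+N)+\mathsf h(N)\le\mathsf h(V+N)\le\mathsf H(V)+\mathsf h(V-\lfloor V\rceil+N).\qquad\blacksquare$$

The key result is the following. Let $\mathcal A=\{w\in\mathbb C:1/2\le|w|\le4\}$.

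**Proposition 1.** Let $A,B\in\mathbb C^n$ be arbitrarily dependent, with $\mathrm E\|A\|^2\le nQ$ and $\mathrm E\|B\|^2<\infty$. Then
$$\int_{\mathcal A}\exp\Big(\frac{\mathsf H(A)-\mathsf H(A+wB)}n\Big)\,dw\le c\log(e+Q).\tag{2}$$

The proof is in Appendix A. By Jensen's inequality, if $w$ is uniform on a subset of $\mathcal A$ of area at least one, then
$$\mathsf H(A)\le\mathrm E_w\,\mathsf H(A+wB)+n\ell(Q)+cn.\tag{3}$$
Since $\ell$ and $\log$ are concave, (3) and Lemma 1 also hold with all entropies conditioned on a discrete random variable.

### B. The Converse

**Theorem 1.** Let $\bar{\mathbf g}\ne\mathbf 0$ be a column of the nominal channel of an Eve with radius $\varepsilon_e$. If $\varepsilon_b\le\|\bar{\mathbf g}\|/2$ and $\varepsilon_e\le\|\bar{\mathbf h}\|/2$, then
$$C(P)\le\log\frac{\|\bar{\mathbf h}\|^2\|\bar{\mathbf g}\|^2}{\Delta}+2\ell\Big(\frac{P\Delta}{\|\bar{\mathbf g}\|^2}\Big)+c.$$
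Consequently, for all nominal channels and all fixed positive radii, $C(P)\le2\log\log P+O(1)$.

*Proof:* Put
$$\alpha=\frac{\varepsilon_b}{\|\bar{\mathbf g}\|},\qquad \beta=\frac{\varepsilon_e}{\|\bar{\mathbf h}\|},\qquad \kappa=\frac1{\alpha\beta}\ge4,\qquad a=\alpha\beta\,\bar{\mathbf h}^H\mathbf X,\qquad b=\alpha\,\bar{\mathbf g}^H\mathbf X.$$
Then $\mathrm E\|a\|^2\le nQ$ with $Q=P\Delta/\|\bar{\mathbf g}\|^2$.

For $|s|,|t|\le1$, the channels $\bar{\mathbf h}+\alpha s^*\bar{\mathbf g}$ and $\bar{\mathbf g}+\beta t^*\bar{\mathbf h}$ are admissible. Keep only this antenna of Eve, multiply its output by $\alpha$, and add noise to restore unit variance. The outputs become
$$Y_s=\kappa a+sb+N,\qquad Z_t=b+ta+N'.$$
Fano's inequality and secrecy give $nR\le I(M;Y_s)-I(M;Z_t)+o(n)$, uniformly in $s,t$.

We next remove the coarse part of $b$, which Eve nearly knows. Let $\Lambda=\sqrt{1+Q}$, $\Xi=\lfloor b/\Lambda\rceil$ and $\tilde b=b-\Lambda\Xi$. Lemma 1(a) gives $H(\Xi\mid Z_t)\le cn$. Hence
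$$nR\le I(M;Y_s\mid\Xi)-I(M;Z_t\mid\Xi)+cn+o(n).$$
Given $\Xi$, we may replace $b$ by $\tilde b$, and $\|\tilde b\|^2\le n(1+Q)$. By Lemma 1(c),
$$\begin{aligned}nR\le{}&\big[\mathsf H(\kappa a+s\tilde b\mid\Xi)-\mathsf H(\tilde b+ta\mid\Xi)\big]\\&+\big[\mathsf H(\tilde b+ta\mid\Xi,M)-\mathsf H(\kappa a+s\tilde b\mid\Xi,M)\big]+cn+o(n).\end{aligned}\tag{4}$$

Let $1/s$ and $1/t$ be independent and uniform on $\{1\le|w|\le2\}$. For fixed $s$, apply (3) with $A=a+(s/\kappa)\tilde b$, $B=\tilde b$ and $w=1/t-s/\kappa\in\mathcal A$. Here $A+wB=(\tilde b+ta)/t$. With Lemma 1(b), this gives
$$\mathsf H(\kappa a+s\tilde b\mid\Xi)\le n\log\kappa^2+\mathrm E_t\,\mathsf H(\tilde b+ta\mid\Xi)+n\ell(Q)+cn.$$
For fixed $t$, apply (3) with $A=\tilde b+ta$, $B=\kappa a$ and $w=1/s-t/\kappa\in\mathcal A$. Now $A+wB=(\kappa a+s\tilde b)/s$, so
$$\mathsf H(\tilde b+ta\mid\Xi,M)\le\mathrm E_s\,\mathsf H(\kappa a+s\tilde b\mid\Xi,M)+n\ell(Q)+cn.$$
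Averaging (4) yields $R\le\log\kappa^2+2\ell(Q)+c$.

For the last assertion, replace the balls by smaller balls inside them that satisfy the hypotheses. This cannot decrease the capacity. ∎

In summary, any fixed uncertainty in both Bob's and an Eve's channel removes all secure degrees of freedom.

## IV. Approaching the Secrecy Capacity by Beam Sweeping

We first give a coding lemma for layered Gaussian codes. We then choose the layers and compare the resulting rate with Theorem 1.

### A. Layered Gaussian Codes

Consider a finite set $\mathcal I$ of layers. Layer $i$ has a Gaussian codebook with covariance $\mathbf Q_i$, and carries a random dummy index of rate $r_i>0$. One layer, $m$, also carries the message. Alice sends the sum of all layers, plus AN with covariance $\boldsymbol\Sigma$.

For $\mathcal S\subseteq\mathcal I$, write $r(\mathcal S)=\sum_{i\in\mathcal S}r_i$ and $\mathbf Q_{\mathcal S}=\sum_{i\in\mathcal S}\mathbf Q_i$, and define
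$$\Phi_{\mathbf G}(\mathcal S)=r(\mathcal I\setminus\mathcal S)+\log\det\big(\mathbf I+\mathbf G^H(\boldsymbol\Sigma+\mathbf Q_{\mathcal S})\mathbf G\big).$$

**Lemma 2.** Suppose that $\mathrm{Tr}(\boldsymbol\Sigma+\mathbf Q_{\mathcal I})\le P/2$. A rate $R>0$ is achievable if the following conditions hold.

(E) For every admissible Eve channel $\mathbf G$, some minimizer of $\Phi_{\mathbf G}$ contains $m$.

(B) For every $\mathbf h\in\mathcal B_b$ there is a set $\mathcal D\ni m$ such that, whenever $m\in\mathcal S\subseteq\mathcal D$,
$$R+r(\mathcal S)+2\le\log\Big(1+\frac{\mathbf h^H\mathbf Q_{\mathcal S}\mathbf h}{1+\mathbf h^H(\boldsymbol\Sigma+\mathbf Q_{\mathcal I\setminus\mathcal D})\mathbf h}\Big).$$

The proof, in Appendix B, combines two standard tools: multiple-access resolvability [18] and non-unique decoding [19]. A single layer already shows that AN-aided beamforming is close to optimal against one multi-antenna Eve.

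**Corollary 1.** Let $K=1$, and let $[\bar{\mathbf h}\ \ \bar{\mathbf G}_1]$ have full column rank. There are $\varepsilon_0,c>0$, depending only on the nominal channels, such that for all radii at most $\varepsilon_0$ and all $P\ge1$,
$$-c\le C(P)-\min\{\log P,\log(1/\Delta)\}\le2\ell(P\Delta)+c.$$
In particular, if $\varepsilon_b^2=P^{-\alpha}$ and $\varepsilon_e^2=P^{-\beta}$ with $\alpha,\beta>0$, then $C(P)/\log P\to\min\{1,\alpha+\beta\}$.

*Proof:* The upper bound follows from Theorem 1 and $C(P)\le\log(1+P\|\bar{\mathbf h}\|^2)$.

For the lower bound, take $\mathbf v$ with $\bar{\mathbf G}_1^H\mathbf v=\mathbf 0$ and $\bar{\mathbf h}^H\mathbf v=1$, and let $\boldsymbol\Pi$ project onto $\bar{\mathbf h}^\perp$. For a small constant $\delta$, use
$$\mathbf Q_m=p\,\mathbf v\mathbf v^H,\quad p=\delta\min\{P,1/\Delta\},\qquad \boldsymbol\Sigma=p'\boldsymbol\Pi,\quad p'=\delta\min\{P,\varepsilon_b^{-2}\}.$$
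Bob's SINR is at least $p/c$. Since $\bar{\mathbf G}_1^H\boldsymbol\Pi\bar{\mathbf G}_1\succ\mathbf 0$, Eve's SINR is at most $c\varepsilon_e^2p/p'\le c$. Apply Lemma 2 with $r_m$ a large constant. ∎

### B. The Beam-Sweeping Design

From now on every Eve has one antenna, with channel $\mathbf g$. Suppose that there are beams $\mathbf v_0,\dots,\mathbf v_K$ and numbers $\theta_b,\theta_e,\mu\in(0,1]$ with the following properties. All beams and admissible channels have norm at most $1/\mu$. For all $k$, $\mathbf h\in\mathcal B_b$, $\mathbf g\in\mathcal B_{e,k}$ and $|z|\le1$,
$$|\mathbf g^H\mathbf v_k|\le\theta_e|\mathbf g^H\mathbf v_0|,\qquad|\mathbf h^H\mathbf v_0|\le\theta_b|\mathbf h^H\mathbf v_1|,\tag{5}$$
$$|\mathbf h^H(\mathbf v_k+\theta_ez\mathbf v_0)|\ge\mu,\qquad|\mathbf g^H(\mathbf v_0+\theta_bz\mathbf v_1)|\ge\mu.\tag{6}$$
Thus the family $\mathbf v_k+\theta_ez\mathbf v_0$ contains a null of Eve $k$, whatever her channel is, but no null of Bob. The family $\mathbf v_0+\theta_bz\mathbf v_1$ has the opposite property.

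Alice does not know where these nulls are, so she tries $L$ values of $z$ at successive power levels. One of the strong layers falls near Eve's null. Eve cannot resolve the layers from that point down, and they hide the message. One of the weak layers falls near Bob's null, which lowers the interference he must tolerate. Each effect is worth $\log L$.

To be precise, let $L$ be a perfect square. Divide $[-1,1]^2\subset\mathbb C$ into $L$ equal squares, and list their centers row by row in alternating directions. Project the centers onto the unit disc to obtain $z_1,\dots,z_L$, and put $z_i=z_L$ for $L<i\le2L$. For every $|z|\le1$ there is then $j\le L$ with
$$|z_{j+d}-z|^2\le4(1+d)^2/L,\qquad0\le d\le2L-j.\tag{7}$$
Define
$$\eta_b=\frac{\theta_b^2}L,\qquad \eta_e=\frac{\theta_e^2}L,\qquad p_1=\frac{e^{2L}}{\theta_b^2},\qquad p_2=\frac{p_1}{\eta_e},\qquad p_3=p_2e^{2KL}.$$
The design has four parts, from strongest to weakest.

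1. **Upper layers** $i=1,\dots,2KL$, each of dummy rate 1. For $i=2L(k-1)+i'$ with $1\le i'\le2L$, put $\mathbf w_i=\mathbf v_k+\theta_ez_{i'}\mathbf v_0$. The covariance is $p_3e^{-i}(\mathbf w_i\mathbf w_i^H+\eta_e\mathbf v_0\mathbf v_0^H)$.
2. **The message layer**, with covariance $p_2\mathbf v_K\mathbf v_K^H$ and a large constant dummy rate $r_m$.
3. **Lower layers** $i=1,\dots,2L$, each of dummy rate 1. The covariance is $p_1e^{-i}\mathbf u_i\mathbf u_i^H$, where $\mathbf u_i=\mathbf v_0+\theta_bz_i\mathbf v_1$.
4. **AN**, with covariance $\theta_b^{-2}\mathbf v_0\mathbf v_0^H$.

**Proposition 2.** Assume (5) and (6), and assume that either $K=1$ or $Le^{-L}\le\theta_e^2$. There is $c$, depending only on $\mu$, such that
$$P\theta_b^2\theta_e^2\ge c\,e^{(2K+3)L}\quad\Longrightarrow\quad C(P)\ge\log\frac1{\theta_b^2\theta_e^2}+2\log L-c.$$

The proof is in Appendix C.

### C. The Secrecy Capacity

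**Theorem 2.** Let every Eve have one antenna, and let $\bar{\mathbf h}$ and $\bar{\mathbf g}_k$ be linearly independent for each $k$. There are $\varepsilon_0,c>0$, depending only on the nominal channels, such that for all radii in $(0,\varepsilon_0]$,
$$\Big|\,C(P)-\min\Big\{\log P,\log\frac1\Delta\Big\}-2\log\log(e+P\Delta)\,\Big|\le c.$$
This holds for every $P\ge1$ if $K=1$, and for every $P\ge\varepsilon_b^{-2}\varepsilon_e^{-(32K+51)}$ if $K\ge2$.

*Proof:* The upper bound follows from Theorem 1 and $C(P)\le\log(1+P\|\bar{\mathbf h}\|^2)$.

Each $\bar{\mathbf g}_k$ is a nonzero functional on $\bar{\mathbf h}^\perp$. We can therefore choose $\mathbf v_0\perp\bar{\mathbf h}$ with $\bar{\mathbf g}_k^H\mathbf v_0\ne0$ for all $k$. Choose $\mathbf v_k$ with $\bar{\mathbf g}_k^H\mathbf v_k=0$ and $\bar{\mathbf h}^H\mathbf v_k=1$. For small $\varepsilon_0$, conditions (5) and (6) hold with $\theta_b=c_1\varepsilon_b$ and $\theta_e=c_1\varepsilon_e$. Here $c_1\ge1$ and $\mu$ depend only on the nominal channels.

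Let $x=\log(P\theta_b^2\theta_e^2/c)/(2K+3)$, with $c$ from Proposition 2. If $x\ge1$, let $L$ be the largest square not exceeding $x$. Then $L\ge x/4$, so $2\log L\ge2\ell(P\Delta)-c$.

For $K=1$, Proposition 2 gives the result when $x\ge1$. When $x<1$, the product $P\Delta$ is bounded and Corollary 1 gives it.

For $K\ge2$ and small $\varepsilon_0$, the condition on $P$ implies $x\ge16\log(1/\varepsilon_e)\ge1$. Thus $L\ge4\log(1/\theta_e)$ and $Le^{-L}\le e^{-L/2}\le\theta_e^2$. Proposition 2 applies again. ∎

For one Eve, the order of growth can be determined for balls of any size.

**Corollary 2.** Let $K=1$ and $N_{e,1}=1$, with arbitrary fixed positive radii. If some $\mathbf h\in\mathcal B_b$ is a scalar multiple of some $\mathbf g\in\mathcal B_{e,1}$, then $C(P)$ is bounded. Otherwise $C(P)=2\log\log P+O(1)$.

*Proof:* If $\mathbf h=\lambda\mathbf g$, this pair is a scalar wiretap channel with capacity at most $\log\max\{1,|\lambda|^2\}$.

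Suppose there is no such pair. Then neither ball contains $\mathbf 0$, since a ball containing $\mathbf 0$ meets a dense set of complex directions. The orthogonal projection onto the plane spanned by $\bar{\mathbf h}$ and $\bar{\mathbf g}_1$ maps each ball into itself. The directions of the projected balls form two disjoint closed discs on the projective line of that plane.

A Möbius map takes these discs to $\{|\zeta|\le\theta\}$ and $\{|\zeta|\ge1/\theta\}$ for some $\theta<1$. Writing this map as $\zeta(\mathbf x)=\mathbf x^H\mathbf v_1/\mathbf x^H\mathbf v_0$ gives (5) with $\theta_b=\theta_e=\theta$. Condition (6) follows from $\theta^2<1$ and compactness. Now apply Proposition 2 with $L$ of order $\log P$, and Theorem 1. ∎

Comparing Theorem 2 with (1) separates the high-power capacity into three parts. Beamforming alone can supply at most $\log(1/\varepsilon_e^2)$, and AN can add at most $\log(1/\varepsilon_b^2)$. The remaining $2\log\log P$ is out of reach of both, and beam sweeping attains all three.

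## V. Conclusion and Discussion

We have determined the worst-case secrecy capacity of the MISO channel with single-antenna Eves to within a constant, in the regimes of Theorem 2 and Corollary 2. The rate ceiling of robust beamforming is not fundamental, but no code exceeds it by more than a double-logarithmic term. We have not optimized the constants and claim no gain at practical powers.

The converse extends to a Bob with $N_r$ antennas and a Frobenius ball of channels. Let $\nu=\min\{N_r,N_{e,k}\}$. Discarding all but $\nu$ of Bob's antennas costs at most $(N_r-\nu)\log P+O(1)$. The proof of Theorem 1 then applies to vectors $a,b$ of length $\nu n$, and gives
$$C(P)\le(N_r-\nu)\log P+2\nu\log\log P+O(1).$$

One case remains open. When an Eve has two or more antennas, Theorem 1 applies but Proposition 2 does not. We expect the MISO capacity to be bounded in that case, and we have not proved it.

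## Appendix

### A. Proof of Proposition 1

The main task is the following special case.

**Lemma 3.** Let $Q\ge3$. Let $A\in\mathbb Z[i]^n$ and $B\in\mathbb C^n$ be random vectors with $\|A\|^2,\|B\|^2\le nQ$, and suppose that $\Pr(A=a)\le p^n$ for every $a$. Then
$$\int_{|w|\le4}e^{-\mathsf H(A+wB)/n}\,dw\le c\,p\log Q.$$

We attach an energy to the law of $(A+wB,\tau B)$ and show that it is superharmonic in $(w,\tau)\in\mathbb C^2$. We bound it from below near the plane $\tau=0$, and from above at the origin. Steps 1–6 prove Lemma 3, and Step 7 deduces Proposition 1.

**Step 1: The determinant equation.** Identify $\mathbb C^n\times\mathbb C^n$ with $\mathbb R^{4n}$, and define
$$J_0=\mathrm{id},\qquad J_1(z,z')=(iz,-iz'),\qquad J_2(z,z')=(-z',z),\qquad J_3=J_1J_2.$$
These matrices are orthogonal, $J_1,J_2,J_3$ are skew-symmetric, and $\{\pm J_\alpha\}$ is the quaternion group. For a smooth real function $u$, put
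$$\mathcal T(u)=\frac14\sum_{\alpha=0}^3J_\alpha^T(\nabla^2u)J_\alpha.$$
This symmetric matrix commutes with every $J_\alpha$. The matrix $4\mathcal T(u)$ is the real form of the quaternionic Hessian, and its determinant is the fourth power of the Moore determinant. In this notation, Alesker's solution of the Dirichlet problem in a ball [16] gives the following.

> If $\Omega\subset\mathbb R^{4n}$ is a Euclidean ball and $f\in C^\infty(\bar\Omega)$ is positive, there is a unique $u\in C^\infty(\bar\Omega)$ with $\mathcal T(u)\succ0$ and $(\det\mathcal T(u))^{1/4}=f$ in $\Omega$, and $u=0$ on $\partial\Omega$.

The solution is subharmonic, so $u\le0$. Write $T=\mathcal T(u)$ and $F=fT^{-1}$. Since $T^{-1}$ commutes with the $J_\alpha$, we have $\mathrm{Tr}(T^{-1}\mathcal T(\phi))=\mathrm{Tr}(T^{-1}\nabla^2\phi)$ for every $\phi$.

We claim that the rows of $F$ are divergence-free. For a constant vector $v$,
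$$\sum_{j,l}(T^{-1})_{lj}\,\partial_j(v^TT)_l=\frac14\sum_\alpha\mathrm{Tr}\big(\nabla^2(\partial_{J_\alpha v}u)\,J_\alpha T^{-1}\big)=\frac14\mathrm{Tr}(T^{-1}\partial_vT)=\partial_v\log f.$$
The terms with $\alpha\ge1$ vanish because $J_\alpha T^{-1}$ is skew-symmetric. Combining this with $\partial_jT^{-1}=-T^{-1}(\partial_jT)T^{-1}$ gives $\sum_j\partial_jF_{ij}=0$.

The linearization of the equation is therefore the symmetric operator
$$\mathcal L\phi=\tfrac14\mathrm{Tr}(F\nabla^2\phi)=\tfrac14\,\mathrm{div}(F\nabla\phi),\qquad\text{and}\qquad\mathcal Lu=nf.$$
Schauder theory makes $\mathcal L$ invertible under zero boundary values [20]. By the implicit function theorem, $u$ depends smoothly on any parameters on which $f$ does. A parameter derivative $\dot u$ satisfies $\mathcal L\dot u=\dot f$ and vanishes on $\partial\Omega$.

Define the energy
$$\mathcal E=-\frac n{n+1}\int_\Omega uf\ge0.$$
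Since $\int\dot uf=\frac1n\int\dot u\,\mathcal Lu=\frac1n\int u\dot f$, we obtain
$$\dot{\mathcal E}=-\int_\Omega u\dot f.\tag{8}$$

**Step 2: The densities.** Put $\sigma=1/Q$. Let $V,V'\in\mathbb C^n$ have i.i.d. coordinates with a fixed smooth density, compactly supported in $\{|\zeta|<1/2\}$. Let $U\in\mathbb C^n\times\mathbb C^n$ have independent blocks $U_1,\dots,U_n$, where $U_j$ is uniform on the unit ball of the $j$th coordinate pair $\mathbb C^2$. Take $V,V',U$ independent of each other and of $(A,B)$.

For $q\in\mathbb R^4$ with $|q|\le6$, write $w=q_0+iq_1$ and $\tau=q_2-iq_3$. Put $\hat B=(B,0)$, so that $\sum_\alpha q_\alpha J_\alpha\hat B=(wB,\tau B)$. For $s\in[0,1]$, define
$$Z=(A+wB+V,\ \tau B+\sigma V')+sU.$$
This vector lies strictly inside the ball $\Omega$ of radius $\rho=10\sqrt{nQ}$ about the origin. Its density is smooth in the point and in $(q,s)$. Let $f$ be this density plus a constant $\epsilon>0$, and let $\mathcal E(q,s)$ be its energy.

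**Step 3: Superharmonicity.** Let $u_\alpha=\partial u/\partial q_\alpha$. Differentiating (8) gives
$$\sum_\alpha\partial_{q_\alpha}^2\mathcal E=-4\,\mathrm E\big[\hat B^TT(Z)\hat B\big]+D,\qquad D=-\sum_\alpha\int u_\alpha\,\partial_{q_\alpha}f.\tag{9}$$
Put $\xi=\sum_\alpha J_\alpha^T\nabla u_\alpha$. The definition of $f$ and the equation $\partial_{q_\alpha}f=\mathcal Lu_\alpha$ give two expressions for $D$:
$$D=-\mathrm E\big[\xi(Z)^T\hat B\big]=\frac14\sum_\alpha\int\nabla u_\alpha^TF\nabla u_\alpha.$$

For $\alpha\ne\beta$, the matrix $J_\alpha FJ_\beta^T=(J_\alpha J_\beta^T)F$ is skew-symmetric and divergence-free. Integration by parts then shows that $\int\nabla u_\alpha^TJ_\alpha FJ_\beta^T\nabla u_\beta=0$. Hence $\int\xi^TF\xi=4D$.

The density of $Z$ is at most $f$, so $\mathrm E[\xi^TT^{-1}\xi]\le4D$. By the Cauchy–Schwarz inequality, $D^2\le4D\,\mathrm E[\hat B^TT\hat B]$. Thus (9) is nonpositive, and $\mathcal E$ is superharmonic in $q$.

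**Step 4: A lower bound near the plane.** Put $\omega_j=(1-|U_j|^2)/2$. Integration by parts on the unit ball gives $\mathrm E[U_j\cdot\nabla\phi(U_j)]=\mathrm E[\omega_j\,\mathrm{Tr}\nabla^2\phi(U_j)]$.

Let $O$ be the block-diagonal matrix with blocks $\omega_j\mathbf I_4$. It commutes with the $J_\alpha$. By (8), the arithmetic–geometric mean inequality and Jensen's inequality,
$$-\partial_s\mathcal E=s\,\mathrm E\,\mathrm{Tr}\big(O\,T(Z)\big)\ge4ns\,\mathrm E\Big[\Big(f(Z)\prod_j\omega_j\Big)^{1/n}\Big]\ge\frac{ns}c\,e^{-\mathsf h(Z)/n}.$$
The last step uses that $\mathrm E\log\omega_j$ is a finite absolute constant.

Let $\tau_0=Q^{-2}$. If $|\tau|\le\tau_0$ and $s\ge\sigma$, the second half of $Z$ has squared norm at most $cns^2$. The first half is within $c\sqrt n$ of $\lfloor A+wB\rceil$. Therefore
$$\mathsf h(Z)\le\mathsf H(A+wB)+n\log s^2+cn.$$
Integrate over $s\in[\sigma,1]$, using $\mathcal E(q,1)\ge0$ and $\partial_s\mathcal E\le0$. For $|w|\le4$ and $|\tau|\le\tau_0$, this gives
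$$\mathcal E(q,0)\ge\frac{n\log Q}c\,e^{-\mathsf H(A+wB)/n}.\tag{10}$$

**Step 5: An upper bound at the origin.** Let $q=0$ and $s=0$. The density of $Z$ is at most $(c_0p/\sigma^2)^n$, with $c_0$ absolute, and it vanishes unless $|z_j'|\le\sigma$ for all $j$. Consider
$$\phi(z,z')=4c_0p\sum_j\log(\sigma^2+|z_j'|^2)+\epsilon^{1/n}\big(\|z\|^2+\|z'\|^2\big).$$
The matrix $\mathcal T(\phi)$ is block diagonal, with blocks
$$\Big(\frac{4c_0p\,\sigma^2}{(\sigma^2+|z_j'|^2)^2}+2\epsilon^{1/n}\Big)\mathbf I_4.$$
Hence $(\det\mathcal T(\phi))^{1/4}>f$ everywhere.

At an interior minimum of $u-\phi$ we would have $\mathcal T(u)\succeq\mathcal T(\phi)$, which is impossible. So the minimum is on the boundary. By concavity of the logarithm,
$$-u\le\max_{\bar\Omega}\phi-\min_{\bar\Omega}\phi\le4c_0pn\log\Big(1+\frac{\rho^2}{n\sigma^2}\Big)+\epsilon^{1/n}\rho^2.$$
Since $\int f=1+\epsilon|\Omega|$, it follows that
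$$\mathcal E(0,0)\le c\,np\log Q+o(1)\qquad(\epsilon\to0).\tag{11}$$

**Step 6: Combining the bounds.** Fix smooth cutoffs $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1(w)$ equal 1 for $|w|\le4$ and 0 for $|w|\ge5$. Let $\chi_2(\tau)$ equal 1 for $|\tau|\le1$ and 0 for $|\tau|\ge2$. Put
$$\psi=\chi_1(w)\chi_2(\tau)\log(1+|\tau|^2/\tau_0^2)\ge0.$$
The Laplacian of the logarithmic factor is $4\tau_0^2/(\tau_0^2+|\tau|^2)^2$. Hence
$$\sum_\alpha\partial_{q_\alpha}^2\psi\ \ge\ \tau_0^{-2}\,\mathbf 1\{|w|\le4,\ |\tau|\le\tau_0\}-c\log Q\cdot\mathbf 1\{|q|\le6\}.$$
By Step 3, the integral of the left side against $\mathcal E(q,0)\ge0$ is nonpositive. The mean value inequality for superharmonic functions then gives
$$\tau_0^{-2}\int_{|w|\le4,\,|\tau|\le\tau_0}\mathcal E(q,0)\,dq\le c\log Q\int_{|q|\le6}\mathcal E(q,0)\,dq\le c\log Q\cdot\mathcal E(0,0).$$
Insert (10) and (11), divide by $n\log Q$, and let $\epsilon\to0$. This proves Lemma 3.

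**Step 7: The general case.** By Lemma 1(a), replacing $A$ by $\lfloor A\rceil$ changes $\mathsf H(A+wB)$ by at most $cn$. We may thus assume that $A\in\mathbb Z[i]^n$ and $\mathrm E\|A\|^2\le nQ$, where $Q$ has been replaced by $2Q+3$.

Let $\Lambda=\lceil\sqrt Q\rceil$ and $B_0=B-\Lambda\lfloor B/\Lambda\rceil$. For $w\in\mathcal A$, the vectors $\lfloor B_0+A/w\rceil$ and $\lfloor B+A/w\rceil$ agree modulo $\Lambda$. The quotient of the first by $\Lambda$ has second moment at most $cn$, and hence entropy at most $cn$. With Lemma 1(b), this gives
$$\mathsf H(A+wB_0)\le\mathsf H(A+wB)+cn.$$
We may therefore replace $B$ by $B_0$, for which $\|B_0\|^2\le2nQ$.

Take $k$ independent copies $(A^k,B_0^k)$ and fix $\gamma>0$. Consider the event that $\|A^k\|^2\le2knQ$ and that the realized $A^k$ has probability at most $e^{-k(H(A)-\gamma)}$. Its probability $\pi_k$ tends to one.

Conditioned on this event, the pair satisfies Lemma 3 in dimension $kn$, with $2Q$ in place of $Q$ and $p^{kn}=e^{-k(H(A)-\gamma)}/\pi_k$. Under the conditioned law, the entropy of $\lfloor A^k+wB_0^k\rceil$ is at most $k\,\mathsf H(A+wB_0)/\pi_k$. Apply Lemma 3, let $k\to\infty$ using Fatou's lemma, and let $\gamma\to0$. This proves (2). ∎

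### B. Proof of Lemma 2

Put $\gamma=1/(2|\mathcal I|)$. For layer $i$, draw $\lceil e^{n(r_i+2\gamma)}\rceil$ independent codewords with i.i.d. $\mathcal{CN}(\mathbf 0,\mathbf Q_i)$ letters. For layer $m$, draw such a codebook for each message. Alice chooses all dummy indices uniformly.

Take $n^{-3}$-nets of the uncertainty balls; these have polynomial size in $n$. We first treat channels in the nets. Below, $p(\cdot\mid x_{\mathcal S})$ is the Gaussian output density given the codewords of the layers in $\mathcal S$. Every log-likelihood ratio that appears is a sum of i.i.d. quadratic functions of Gaussian variables, with bounds uniform over the balls. Its deviations of order $n$ thus have uniformly exponentially small probability.

*Reliability.* For a net point $\mathbf h'$ with set $\mathcal D$, let $I_{\mathcal S}$ be the right side of (B). A tuple of codewords for $\mathcal D$ *passes* if
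$$\log\frac{p_{\mathbf h'}(Y\mid x_{\mathcal D})}{p_{\mathbf h'}(Y\mid x_{\mathcal D\setminus\mathcal S})}>n\big(I_{\mathcal S}-\tfrac12\big)\qquad\text{whenever }m\in\mathcal S\subseteq\mathcal D.$$
Bob outputs the unique message for which some tuple passes at some net point.

The transmitted tuple passes at the true channel, except with exponentially small probability. A tuple with a wrong message differs from the transmitted one on some set $\mathcal S\ni m$. Its codewords in $\mathcal S$ are independent of $Y$ and of its other codewords. The corresponding likelihood ratio therefore has mean one, whatever the true channel is.

By Markov's inequality, this tuple passes with probability at most $e^{-n(I_{\mathcal S}-1/2)}$. There are $O(e^{n(R+r(\mathcal S)+1)})$ such tuples. By (B) and the union bound, the error probability is exponentially small.

*Secrecy.* Fix $\mathbf G$, and a minimizer $\mathcal S\ni m$ of $\Phi_{\mathbf G}$. Let $\tilde Z$ be Eve's output with the layers outside $\mathcal S$ removed. For nonempty $\mathcal U\subseteq\mathcal S$, the inequality $\Phi_{\mathbf G}(\mathcal S\setminus\mathcal U)\ge\Phi_{\mathbf G}(\mathcal S)$ says that the per-letter mutual information between the layers in $\mathcal U$ and $\tilde Z$ is at most $r(\mathcal U)$. Hence the event
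$$\mathcal G=\big\{p(\tilde z\mid x_{\mathcal U})\le e^{n(r(\mathcal U)+\gamma)}p(\tilde z)\text{ for all nonempty }\mathcal U\subseteq\mathcal S\big\}$$
fails with exponentially small probability.

Given the message, the density of $\tilde Z$ is the average of $p(\tilde z\mid x_{\mathcal S})$ over the dummy indices. Let $p_{\mathcal G}(\tilde z)$ be the same average with the factor $\mathbf 1_{\mathcal G}$ inserted.

Two index tuples that agree nowhere give independent terms. The fraction of pairs that agree exactly on $\mathcal U\ne\emptyset$ is at most $e^{-n(r(\mathcal U)+2\gamma)}$. For such a pair, the expected product of the terms is
$$\mathrm E\Big[\mathrm E\big[p(\tilde z\mid x_{\mathcal S})\mathbf 1_{\mathcal G}\,\big|\,x_{\mathcal U}\big]^2\Big]\le e^{n(r(\mathcal U)+\gamma)}p(\tilde z)^2.$$
Thus $\mathrm{Var}\,p_{\mathcal G}(\tilde z)\le2^{|\mathcal I|}e^{-n\gamma}p(\tilde z)^2$. The expected $L^1$ distance between the conditional density and $p(\tilde z)$ is then at most
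$$2\Pr(\mathcal G^c)+2^{|\mathcal I|/2}e^{-n\gamma/2}.$$
The removed layers do not depend on the message. Adding them back cannot increase this distance.

*Selecting a code.* The power constraint holds with probability at least $1/2$. Some code therefore meets it, while its error probabilities and message-averaged $L^1$ distances are exponentially small at all net points.

Moving a channel by $n^{-3}$ changes the joint law of the message and the output by $O(n^{-5/2})$ in $L^1$. So, for all admissible channels, the error probability vanishes and the law of $(M,\mathbf Z_k)$ is within $O(n^{-5/2})$ of a product law. Since $H(M)=O(n)$, continuity of entropy gives $I(M;\mathbf Z_k)\to0$ uniformly. ∎

### C. Proof of Proposition 2

Here $c$ depends only on $\mu$. The total power is at most
$$cp_3=\frac{cLe^{(2K+2)L}}{\theta_b^2\theta_e^2},$$
so the power condition of Lemma 2 holds. We verify (E) and (B).

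*Condition (E).* Let $\mathbf g\in\mathcal B_{e,k}$. By (5), the point $z=-\mathbf g^H\mathbf v_k/(\theta_e\mathbf g^H\mathbf v_0)$ lies in the unit disc. By (7), there is an upper layer $j$ in the first half of the $k$th block such that, within that block, layer $j+d$ is received with power at most $c\eta_e(1+d)^2p_3e^{-j-d}$.

Now consider everything after this block, including the AN and the receiver noise.

- If $k<K$, its received power is at most $cp_3e^{-j-L}$, and $e^{-L}\le\eta_e$ by hypothesis.
- If $k=K$, the message layer is received with power at most $c\theta_e^2p_2$ by (5), and the rest with at most $cp_1\le c\theta_e^2p_2$. Here $p_2\le p_3e^{-j-L}$ and $\theta_e^2e^{-L}\le\eta_e$.

Let $\mathcal S_j$ consist of layer $j$ and all later layers. It contains $m$, and in both cases
$$\Phi_{\mathbf g}(\mathcal S_j)\le(j-1)+\log(c\eta_ep_3e^{-j})\le\log(c\eta_ep_3).\tag{12}$$

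Next let $m\notin\mathcal S$. We use (6) and $p_1e^{2KL}=\eta_ep_3$.

- If the first layer of $\mathcal S$ is upper layer $i$, then $\Phi_{\mathbf g}(\mathcal S)\ge r_m+(i-1)+\log(\mu^2\eta_ep_3e^{-i})$.
- If it is lower layer $i$, then $\Phi_{\mathbf g}(\mathcal S)\ge r_m+2KL+(i-1)+\log(\mu^2p_1e^{-i})$.
- If $\mathcal S$ is empty, the AN gives $\Phi_{\mathbf g}(\mathcal S)\ge r_m+2KL+2L+\log(\mu^2p_1e^{-2L})$.

In every case,
$$\Phi_{\mathbf g}(\mathcal S)\ge r_m-1+\log(\mu^2\eta_ep_3).$$
This exceeds (12) once $r_m$ is a large enough constant. Hence every minimizer contains $m$.

*Condition (B).* Let $\mathbf h\in\mathcal B_b$. Apply (7) to $z=-\mathbf h^H\mathbf v_0/(\theta_b\mathbf h^H\mathbf v_1)$ to obtain $j\le L$. The lower layers from $j$ onward are received with total power at most $c\eta_bp_1e^{-j}$. The AN and the receiver noise contribute at most $c$, and $\eta_bp_1e^{-j}\ge e^L/L\ge1$.

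Let $\mathcal D$ consist of all layers before lower layer $j$. The interference plus noise is then at most $c\eta_bp_1e^{-j}$.

Take $m\in\mathcal S\subseteq\mathcal D$. Let $i$ be the first upper layer in $\mathcal S$, with $i=2KL$ if there is none. Then
$$r(\mathcal S)\le2KL-i+j+r_m.$$
By (6), $\mathbf h^H\mathbf Q_{\mathcal S}\mathbf h\ge\mu^2p_3e^{-i}$. The right side of (B) is therefore at least
$$2KL-i+j+\log\frac1{\eta_b\eta_e}-c.$$
Thus (B) holds with
$$R=\log\frac1{\eta_b\eta_e}-c=\log\frac1{\theta_b^2\theta_e^2}+2\log L-c.$$
Lemma 2 completes the proof; if $R\le0$ there is nothing to prove. ∎
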